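\documentclass[aps,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\usepackage{times}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{How Far and How Fast Gossip Propagates on Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gossip confined to the friends of its victim has been postulated to
need, on all scale-free networks, a time logarithmic in the victim's
degree. We disprove this postulate, in particular for the
Barab\'asi-Albert network, and calculate the time exactly for the
Apollonian network, where the logarithm does hold. We then solve the
model for large hidden-variable networks with any degree exponent
$\gamma>2$. There the gossip stops after a bounded number of steps,
and for $\gamma<3$ the spreading time of hubs grows as a power of the
degree, with exponent $(\gamma-2)^2$. An ideal number of friends, far
below the largest degree, exists if and only if
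$\gamma<2+2^{-1/3}\approx2.794$. It is a power of the network size,
whose exponent changes form at $\gamma=5/2$. On both sides of this
point we obtain its prefactor and its shift when gossip is accepted
only with probability $q$.
\end{abstract}

\maketitle

A large part of human conversation concerns people who are not
present~\cite{Dunbar}. Such talk mostly interests those who know the
person in question, so its reach depends on how the friends of one
individual are tied to each other. This makes gossip a natural subject
for the theory of complex networks~\cite{Albert}.

Lind, da Silva, Andrade and Herrmann~\cite{Lind1} turned this
observation into a model and introduced the spread factor $f$ and the
spreading time $\tau$. From simulations of the
Barab\'asi-Albert~\cite{BA} and Apollonian~\cite{Apoll} networks, and
an argument for the latter, they postulated that on scale-free
networks a victim of large degree $k$ always has
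\begin{equation}
\tau=A+B\ln k .
\label{post}
\end{equation}
They also observed an ideal degree $k_0$ at which $f$ is smallest. It
was later fitted by a power of $\ln N$, where $N$ is the number of
vertices~\cite{Lind2}, and measured on weighted
networks~\cite{Tasgin}. On the analytical side, the clustering
coefficient~\cite{Spectrum,Triadic} and the mean degree of the
neighbors~\cite{Stegehuis,Yao} are known as functions of $k$ for
scale-free random graphs. These quantities do not tell which neighbors
can reach each other, and we know of no derivation of $f$, $\tau$ or
$k_0$ for such graphs. In this Letter we settle the postulate and give
such a derivation.

Let $L$ be the graph formed by the $k$ distinct neighbors of the victim
and the bonds among them. The gossip starts at an originator in $L$
and advances one bond of $L$ per step until it fills the originator's
cluster. The number of steps and the informed fraction of $L$,
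averaged over the $k$ originators, are $\tau$ and $f$. As in
Ref.~\cite{Lind2}, the originator counts as informed. (For $k=0$ we
set $\tau=0$ and $f=1$.) Suppose that the clusters of $L$ have sizes
$s_j$, that the largest of their diameters is $\Delta$, and that $S$
vertices of $L$ are not isolated. With
$Q=\sum_j s_j(s_j-1)\le S(S-1)$, the definitions give
\begin{equation}
f=\frac1k+\frac{Q}{k^2},\qquad
\frac Sk\le\tau\le\frac{\min(\Delta S,Q)}{k}.
\label{basic}
\end{equation}

We begin with the Apollonian network. A victim inserted $n$
generations before the last one has $k=3\times2^n$, and its spreading
time is exactly
\begin{equation}
\tau=\frac{5n}{6}+
\begin{cases}
10/9-1/(3k), & n\ \text{even},\\
23/18-2/(3k), & n\ \text{odd}.
\end{cases}
\label{apol}
\end{equation}
Thus $B=5/(6\ln2)\approx1.20$, to be compared with the fitted value
$1.1$ of Ref.~\cite{Lind1}, and $A$ oscillates with the parity of $n$.

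To derive Eq.~(\ref{apol}), note that $L$ starts as a triangle. Each
generation adds, for every bond of the outer ring, a vertex joined to
both ends. So $L$ consists of three pieces, each based on one side of
the triangle. The pieces are Farey graphs, whose diameter and mean
distance were found by related recursions in Ref.~\cite{Farey}. Label
the vertices of a piece by their distance from a source lying on its
base or outside it. A new vertex gets the smaller label of its parents
plus one, and old labels do not change. A ring bond $(r,r)$ therefore
turns into two bonds $(r,r+1)$, while $(r,r+1)$ turns into $(r,r+1)$
and $(r+1,r+1)$. By induction the largest label is
$r+\lceil n/2\rceil$ for a base $(r,r)$ and $r+1+\lfloor n/2\rfloor$
for a base $(r,r+1)$. The fraction $e_n$ of ring bonds with equal
labels obeys $e_{n+1}=(1-e_n)/2$, and the mean label of their ends,
taken over all ring bonds, grows by $(1+e_n)/4$ per generation. With
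$z=(-1/2)^n$, the mean labels for the bases $(0,0)$ and $(0,1)$ are
\[
b_n=\frac n3+\frac{1-z}{9},\qquad
b_n'=\frac12+\frac n3-\frac{1-z}{18}.
\]
Let the originator be at distances $r\le r'$ from the two ends of its
own base. The third corner is then at distance $r+1$, and no vertex of
the originator's own piece is farther than $r+1+\lfloor n/2\rfloor$.
Applying the formulas for the largest label to the other two pieces,
we see that the gossip needs $r+1+n/2$ steps for even $n$ and
$r'+(n+1)/2$ steps for odd $n$. The averages of $r$ and $r+r'$ are
$b_n$ and $2b_n'$, which gives Eq.~(\ref{apol}).

This logarithm is not a consequence of the degree distribution. Start
from a tetrahedron and repeatedly cut every face into six by
barycentric subdivision. In each step the old degrees double and the
new vertices have degree 4 or 6, while the number of new vertices
grows sixfold from step to step. The network is therefore scale-free,
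with exponent $1+\ln6/\ln2$. Two vertices are bonded exactly when one
of the cells they represent contains the other, so any three mutually
bonded vertices span a face. Every $L$ is then a ring without chords.
We have $f=1$ as in the Apollonian case, but $\tau=k/2$.

On the Barab\'asi-Albert network the postulate fails in the opposite
direction. We write ``whp'' for ``with probability tending to one as
$N\to\infty$''. For their precise version of this model, with a fixed
number $m\ge2$ of bonds per new vertex, Bollob\'as and
Riordan~\cite{BR} proved that the expected number of triangles is
asymptotic to $m(m^2-1)(\ln N)^3/48$. So whp there are
$T\le(\ln N)^3\ln\ln N$ triangles. Each bond of $L$ closes one of
them, and a cluster with $b$ bonds has at most $b+1$ vertices. Hence
$Q\le T(T+1)$ for every victim, and by Eq.~(\ref{basic}), whp,
\begin{equation}
\tau\to0,\quad kf\to1\quad
\text{uniformly for } k\ge(\ln N)^7 .
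\label{ba}
\end{equation}
Moreover, all but $3T$ victims have exactly $\tau=0$ and $f=1/k$. The
largest degree grows like $\sqrt N$, and $f\ge1/k$ always holds, so
the minimum of $f$ lies asymptotically at the largest degree. Both the
logarithmic law and the ideal degree seen in Refs.~\cite{Lind1,Lind2}
for this network are thus effects of finite size. There is no conflict
with those data: for $N=10^4$ and $m=7$ the above expression still
amounts to about $5000$ triangles, many more than the largest degree.

An ideal degree can survive in large networks if the degree
distribution is broader. To show this we take the hidden-variable
model~\cite{ChungLu,Boguna,NR}, which realizes any exponent
$\gamma>2$. Vertex $i=1,\dots,N$ has the weight $w_i=(N/i)^\beta$,
where $\beta=1/(\gamma-1)$. Bonds are present independently with
probabilities
\begin{equation}
p_{ij}=1-e^{-w_iw_j/M},\qquad M=\frac{\gamma-1}{\gamma-2}\,N .
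\end{equation}
Brackets denote the average over this ensemble. The weight $h$ of the
victim plays the role of its degree, since $k/h\to1$ for large $h$. We
let $N\to\infty$ along an arbitrary sequence of victims. The signs
$\ll$, $\simeq$ and $\asymp$ mean that the ratio of the two sides
tends to zero, tends to one, or stays away from zero and infinity. For
random quantities this is meant in probability. Positive constants $c$
and $C$ depend only on $\gamma$.

Until further notice $2<\gamma<3$, and we put
\[
a=\gamma-2,\quad g=\Gamma(1-a),\quad
h_c=M/w_1\asymp N^{a/(1+a)} .
\]
We also write $\rho_u=w_u/M$ and $\epsilon=\sum_{u\in L}\rho_u$. A
single victim falls into one of three cases.

({\it i}) If $h\ll N^{a/2}$, whp the gossip does not spread at all.

({\it ii}) If $h\asymp N^{a/2}$, then $\Delta$ is bounded in
probability.

({\it iii}) If $h\gg N^{a/2}$, whp $\Delta\le D$, where $D$ depends
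only on $\gamma$. A single cluster contains all but a vanishing
fraction of the $S$ non-isolated neighbors, and
\begin{equation}
S\simeq gh\epsilon^a,\qquad
f-\frac1k\simeq g^2\epsilon^{2a},\qquad \tau\asymp\epsilon^a .
\label{single}
\end{equation}

Thus even the slowest originator needs only a bounded number of steps.
In terms of the degree, Eq.~(\ref{post}) is replaced by
\begin{equation}
\tau\asymp
\begin{cases}
h/N^{a}, & N^{a/2}\ll h\ll h_c,\\
(h/N)^{a^2}, & h\gg h_c .
\end{cases}
\label{time}
\end{equation}
The second line also holds for $\av\tau$, and $\av\tau\to0$ uniformly
over all victims. For the average spread factor we will prove that
$\av f\simeq1/h+\psi$ when $h\to\infty$, where
\begin{equation}
\psi=
\begin{cases}
g^2\,\zeta(1+a\beta)\,h/h_c^{1+2a}, & h\ll h_c,\\
g^{2+2a}\,(h/M)^{2a^2}, & h\gg h_c,
\end{cases}
\label{mean}
\end{equation}
and $\zeta$ is Riemann's function. For $h\asymp h_c$ the same holds in
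order of magnitude, with $\psi\asymp h_c^{-2a}$.

Our main result concerns the weight $k_0$ of the vertex that minimizes
$\av f$. We have $1\ll k_0\ll w_1$ if and only if
\begin{equation}
\gamma<\gamma_c=2+2^{-1/3},
\label{gc}
\end{equation}
and then
\begin{equation}
k_0\simeq
\begin{cases}
\dfrac{h_c^{\,a+1/2}}{g\sqrt{\zeta(1+a\beta)}}, & 2<\gamma<\frac52,\\[3ex]
\left(\dfrac{M^{2a^2}}{2a^2g^{2+2a}}\right)^{\frac1{1+2a^2}},
 & \frac52<\gamma<\gamma_c .
\end{cases}
\label{k0}
\end{equation}
At $\gamma=5/2$ one has $k_0\asymp N^{1/3}$, and at $\gamma_c$ one has
$k_0\asymp w_1$. For every $\gamma>\gamma_c$, including $\gamma\ge3$,
$\av f\simeq1/h$ for all large $h$, so the safest victim is the
largest hub.

Let us now prove these statements. Each vertex $u$ other than the
victim belongs to $L$ with probability
$p_u=1-e^{-h\rho_u}\le h\rho_u$. These events are independent of each
other and of the remaining bonds. Comparing monotone sums with
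integrals gives, for $t,y>0$ and $\nu=1,2$,
\begin{gather}
\sum_{w_u\ge t}\rho_u\le t^{-a},\qquad
\sum_{w_u<t}\rho_uw_u^\nu\le Ct^{\nu-a},
\label{sums}\\
\sum_u\rho_u(1-e^{-yw_u})\le
a\!\int_0^\infty\!\frac{1-e^{-yw}}{w^{1+a}}\,dw=gy^a .
\label{key}
\end{gather}
Equation~(\ref{key}) becomes an asymptotic equality when $y\to0$,
$t\le w_1$ and $yt\to\infty$, even if the sum is restricted to $w_u<t$
and omits the victim. Indeed, the restricted sum is at least the
integral taken from $1$ to $3^{-\beta}t$. Similarly
$\sum_{w_u<t}\rho_u\to1-t^{-a}$ for fixed $t>1$, so $\av k\simeq h$.
By Chernoff's bound, any fixed relative deviation of $k$ from $h$ has
a probability exponentially small in $h$.

We first determine $\epsilon$, which is essentially the quantity
studied in Refs.~\cite{Stegehuis,Yao}. The crossover at $h_c$ is known
from Ref.~\cite{Stegehuis}. Equation~(\ref{key}) gives
$\av\epsilon\le g(h/M)^a\to0$, with asymptotic equality for
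$h\gg h_c$. In that range the variance is at most
$\av\epsilon/h_c\ll\av\epsilon^2$, because
$h_c\av\epsilon\asymp(h/h_c)^a$. Hence
\begin{equation}
\epsilon\simeq g(h/M)^a\qquad(h\gg h_c),
\label{eps}
\end{equation}
also in mean square. For $1\ll h\ll h_c$ all $p_u$ are small. Taking
$y=\lambda h^{-1/a}$ with fixed $\lambda>0$ in Eq.~(\ref{key}), we get
\[
-\ln\av{e^{-yM\epsilon}}\simeq\sum_up_u(1-e^{-yw_u})\to g\lambda^a .
\]
So $M\epsilon/h^{1/a}$ converges to a positive stable variable, and
$\epsilon^a\asymp h/N^a$. This shows that Eq.~(\ref{time}) follows
from Eq.~(\ref{single}).

To study the clusters of $L$, define $t_0$ and $n_0$ by
\[
ht_0^{2-a}=N,\qquad
n_0=ht_0^{-a}=\frac N{t_0^2}=\left(\frac{h^2}{N^a}\right)^{\frac1{2-a}} .
\]
By Eq.~(\ref{sums}), the expected number of neighbors of weight at
least $t$ is at most $ht^{-a}$. Since $p_{uu'}\le w_uw_{u'}/M$, the
expected number of paths in $L$ with $\ell\ge1$ bonds and all weights
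below $t$ is at most
\begin{multline}
\frac1M\Big(\sum_{w_u<t}p_uw_u\Big)^2
\Big(\sum_{w_u<t}\frac{p_uw_u^2}{M}\Big)^{\ell-1}\\
\le ht^{-a}\big[C(t/t_0)^{2-a}\big]^\ell .
\label{paths}
\end{multline}
In case ({\it i}), $n_0\to0$, and the choice $t=t_0$, $\ell=1$ shows
that whp $L$ has no bonds. In case ({\it ii}), $n_0$ is bounded, and
we choose $t=ct_0$ so that the bracket is at most $1/2$. Both the
number of neighbors of weight at least $t$ and the length of the
longest path avoiding them are then bounded in probability. Hence so
is the length of the longest path in $L$.

In case ({\it iii}), $n_0\to\infty$. We build a core of heavy
neighbors, as is done for distances in the whole network in
Refs.~\cite{ChungLu,NR}. Put $\theta=a(1-a)/10$, $R=n_0^\theta$ and
\[
t_+=t_0R,\qquad t_-=t_0R^{-(1-a)/2}.
\]
From $h\le w_1$ we get $t_0\ge N^{a/4}$. Together with $n_0\le N$ this
gives $ht_+R/N=t_0^{a-1}R^2\to0$. For $t=t_+$ or $t=t_+R$, the network
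thus has $\asymp Nt^{-1-a}\gg1$ vertices with weights in $[t,2t]$, and
each is a neighbor with probability $\asymp ht/N$. By Chernoff's
bound, the number of neighbors of weight at least $t$ lies whp between
$c\,ht^{-a}$ and $C\,ht^{-a}$, where $ht^{-a}\ge\sqrt{n_0}$.

Let the core $K$ consist of the neighbors of weight at least $t_+$, so
that $|K|\asymp n_0R^{-a}$. It contains an ordinary random graph with
bond probability $p=1-e^{-t_+^2/M}\asymp R^2/n_0$, whose mean degree
is $|K|p\asymp R^{2-a}\gg|K|^\theta$. A random graph with $n$ vertices
and bond probability $p$ has whp diameter at most $d$ if $d$ is fixed
and $(np)^d\gg n\ln n$~\cite{Bollobas}. So whp $K$ is connected, with
diameter at most $d=\lceil2/\theta\rceil$.

The expected number of neighbors with weights in $[t_-,t_+)$ is at
most $n_0^2$. Given $K$, each of them has no bond to $K$ with
probability at most
\[
\exp(-|K|t_+t_-/M)\le\exp(-cR^{(1-a)/2}),
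\]
so whp all of them are bonded to $K$. For $t=t_-$ the bound
(\ref{paths}) is at most $n_0^2[CR^{-(1-a)(2-a)/2}]^\ell$, which tends
to zero for a large enough fixed $\ell$. Consequently a cluster either
has only weights below $t_-$ and diameter less than $\ell$, or it
contains $K$ and lies within distance $\ell+1$ of it. This proves
$\Delta\le D=d+2\ell+2$.

To find the size of the cluster of $K$, split
$\epsilon=\epsilon_K+\epsilon'$ into the contributions of $K$ and of
the other neighbors. Equation~(\ref{sums}) and the count of neighbors
of weight at least $t_+R$ give
\begin{equation}
\av{\epsilon'}\le CR^{1-a}/t_0,\qquad
\epsilon_K\ge cR^{2(1-a)}/t_0\ \text{ whp}.
\label{split}
\end{equation}
Hence $\epsilon_K\simeq\epsilon$ and $\epsilon_Kt_+\to\infty$. Given
$K$, the number $Y$ of other neighbors bonded to $K$ is a sum of
independent indicators. By Eq.~(\ref{key}) its mean is
\[
\sum_{w_u<t_+}p_u(1-e^{-\epsilon_Kw_u})\simeq gh\epsilon_K^a
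\gg ht_+^{-a}\asymp|K| .
\]
This diverges, so $Y\simeq gh\epsilon^a\gg|K|$. Let $X$ count the
neighbors outside $K$ that are bonded to another neighbor outside $K$.
Jensen's inequality and Eq.~(\ref{key}) give
$\av X\le gh\av{\epsilon'}^a$, so $X\ll Y$ by Eq.~(\ref{split}). The
cluster of $K$ has at least $Y$ vertices, while $S\le|K|+Y+X$.
Therefore $S\simeq Y$ and $Q\simeq Y^2$, and Eq.~(\ref{basic}) yields
Eq.~(\ref{single}).

The average of $f$ needs a separate argument, because for $h\ll h_c$
it is affected by rare victims who know one of the largest hubs. Two
neighbors $u,u'$ are both non-isolated only if they are bonded to each
other or if each is bonded to some further neighbor. Given the set of
neighbors, the last two events are independent. Thus
\begin{align}
\av Q&\le\sum_{u\ne u'}p_up_{u'}p_{uu'}
+\Big\langle\Big[\sum_up_u(1-e^{-\epsilon w_u})\Big]^2\Big\rangle
\label{Q1}\\
&\le Ch^2N^{-a}\ln N+g^2h^2\av{\epsilon^{2a}} .
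\label{Q2}
\end{align}
In the second line we used Eq.~(\ref{key}) for both terms, and
$\sum_uw_u^{1+a}\le N(1+\ln N)$. The first term of Eq.~(\ref{Q2}) is
$\ll h$ if $h\le N^a/\ln^2N$. Otherwise $h\gg h_c$, and this term is
$\ll h^2\psi$, since then $\psi\ge N^{-2a^2(1-a)-o(1)}$ and
$2a(1-a)\le1/2$. So it is always negligible against $h+h^2\psi$. Also,
$Q\le k^2$ and the exponential tails of $k$ give, for $h\to\infty$,
\[
\av f\simeq1/h+\av Q/h^2 .
\]
For $h\gg h_c$, the upper bound in Eq.~(\ref{mean}) now follows from
Eqs.~(\ref{Q2}) and (\ref{eps}), as $2a<2$. The lower bound follows
from Eqs.~(\ref{single}) and (\ref{eps}) by Fatou's lemma.

Suppose next that $x=h/h_c$ is bounded. Then
$Z=h_c\epsilon=\sum_{j\in L}j^{-\beta}$ and $p_j\le xj^{-\beta}$. We
claim that
\begin{equation}
\av{Z^{2a}}\le x\,\zeta(1+a\beta)+[x\,\zeta(2\beta)]^{2a},
\label{Z}
\end{equation}
where the last term is needed only for $a>1/2$. For $a\le1/2$ this
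follows from $Z^{2a}\le\sum_{j\in L}j^{-2a\beta}$ and
$(1+2a)\beta=1+a\beta$. For $a>1/2$, use instead
\[
Z^{2a}\le\sum_{j\in L}j^{-\beta}
\big[j^{-(2a-1)\beta}+Z_j^{2a-1}\big],
\]
where $Z_j$ omits the term $j$. It is independent of the event
$j\in L$, and Jensen's inequality with $\av Z\le x\zeta(2\beta)$ gives
the claim. Equations~(\ref{Q2}) and (\ref{Z}) provide the required
upper bounds both for $x\to0$ and for $x\asymp1$.

For the lower bound fix $J$, and for $j\le J$ let $Y_j$ count the
vertices of weight below $w_1/\ln N$ that are bonded both to the
victim and to $j$. Since $\rho_jw_1/\ln N\to\infty$,
Eq.~(\ref{key}) gives $\av{Y_j}\simeq gh\rho_j^a$. The events that $j$
is the only neighbor among $1,\dots,J$ are disjoint and independent of
the $Y_j$. On the $j$th of them $Q\ge Y_j^2$, and for $x\to0$ its
probability is $\simeq xj^{-\beta}$. Using
$\av{Y_j^2}\ge\av{Y_j}^2$, we obtain
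\[
\av Q\ge(1-o(1))\,g^2h^2h_c^{-2a}\,x\sum_{j\le J}j^{-1-a\beta}.
\]
Letting $J\to\infty$ completes the proof of Eq.~(\ref{mean}). For
$x\asymp1$ the choice $J=1$ gives $\av Q\ge ch^2h_c^{-2a}$, as
required.

We can now locate the minimum. Bounded weights are excluded because
$\av f\ge1/(1+h)$. The term $\psi$ is of order $h_c^{-2a}x$ for
$x\le1$ and of order $h_c^{-2a}x^{2a^2}$ for $x\ge1$, whereas
$1/h=1/(xh_c)$. The two terms are comparable at $x\ll1$ if $a<1/2$, at
$x\asymp1$ if $a=1/2$, and at $x\gg1$ if $a>1/2$. On any other scale
$\av f$ is larger by a diverging factor. For $h\ll w_1$ the ratio of
consecutive weights tends to one, so we may minimize $1/h+\psi$ over a
continuous $h$. This gives Eq.~(\ref{k0}). The minimum lies far below
the largest weight $w_1=N^{1/(1+a)}$ exactly when
\[
\frac{2a^2}{1+2a^2}<\frac1{1+a},\quad\text{that is,}\quad 2a^3<1 ,
\]
which is Eq.~(\ref{gc}). If $2a^3=1$ the two scales coincide, and if
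$2a^3>1$ then $\psi\ll1/h$ for all $h\le w_1$.

The two lines of Eq.~(\ref{k0}) have different origins. For
$\gamma>5/2$ a victim of ideal degree knows many hubs, which together
connect a predictable number of its friends. For $\gamma<5/2$ the
average risk comes from the chance of knowing one of the largest hubs,
so the first line depends on how the largest weights are chosen. A
typical victim with $N^{a/2}\ll h\ll h_c$ has instead
$f\asymp1/h+h^2/N^{2a}$, and for $\gamma<5/2$ it is best off at the
larger degree $h\asymp N^{2a/3}$.

It remains to check that rare networks do not dominate $\av\tau$. Fix
a small $\eta>0$, depending on $\gamma$. For $h\le N^{a/2+\eta}$,
Eqs.~(\ref{Q2}) and (\ref{Z}) give $\av Q\ll h$, and so
$\av\tau\le\av{Q/k}\to0$. For larger $h$, $R$ is at least a fixed
power of $N$. After increasing $\ell$, our bound on $\Delta$ then
fails with probability $O(N^{-2})$. For the number of neighbors in
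$K$, the bonds to $K$ and the paths, this can be read off from the
estimates above. For the diameter of $K$, observe that its random
graph contains the union of $\lceil\ln^2N\rceil$ independent ones with
bond probability $p/\lceil\ln^2N\rceil$. Each of these has diameter at
most $d$ with probability at least $1/2$. Since $\tau\le N$ always,
and $\av S\le gh\av\epsilon^a$ by Jensen's inequality and
Eq.~(\ref{key}), we obtain $\av\tau\le C(h/N)^{a^2}$. For $h\gg h_c$,
Eq.~(\ref{time}) supplies the matching lower bound.

For $\gamma\ge3$ the bound (\ref{Q1}) is enough. Now
$\sigma=\sum_u\rho_uw_u=O(\ln N)$ and $h\le w_1\le\sqrt N$, so
\[
\av{\epsilon^2}\le(h\sigma/M)^2+\rho_1h\sigma/M=O(\ln^2N/N).
\]
It follows that
$\av Q\le h^2\sigma^2(1/M+\av{\epsilon^2})\ll h$. Therefore
$\av\tau\to0$, and $\av f\simeq1/h$ for $h\to\infty$.

Finally, gossip may be refused. In the variant of Ref.~\cite{Lind1} a
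person who does not get it at the first attempt never gets it. We
model this by letting each neighbor other than the originator be
receptive, independently, with a fixed probability $q>0$. Give the
originator such a mark as well, which has no effect on the dynamics,
and let $Q_q$ be the value of $Q$ for the receptive part of $L$.
Conditioning on the originator being receptive shows that
$\av f=\av{1/k+Q_q/(qk^2)}$. The receptive part is the graph analyzed
above with $p_u$ replaced by $qp_u$, so the same estimates apply. The
number of friends attached to the hubs gains a factor $q$, which
enters squared. The moment $\av{\epsilon^{2a}}$ gains a factor $q$ for
$h\ll h_c$, where one hub dominates, and $q^{2a}$ for $h\gg h_c$. The
two lines of Eq.~(\ref{mean}) are thus multiplied by $q^2$ and
$q^{1+2a}$, and
\begin{equation}
\frac{k_0(q)}{k_0(1)}\simeq
\begin{cases}
q^{-1}, & 2<\gamma<\frac52,\\
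q^{-(1+2a)/(1+2a^2)}, & \frac52<\gamma<\gamma_c .
\end{cases}
\end{equation}
The minimum moves to larger degrees as $q$ decreases, which is the
trend reported in Ref.~\cite{Lind1}, while $\gamma_c$ does not change.

In summary, a scale-free degree distribution does not imply a
logarithmic spreading time. The logarithm holds on the Apollonian
network, with $B=5/(6\ln2)$, but it fails on barycentric networks and
on large Barab\'asi-Albert and hidden-variable networks. In the last
of these, gossip about a well-connected victim either dies at once or
runs through a core of hubs in a bounded number of steps. The growth
of this core creates an ideal number of friends precisely when
$\gamma<2+2^{-1/3}$. We have not determined the prefactors in
Eq.~(\ref{time}), and our results for random networks are asymptotic
in $N$. It would be interesting to extend them to networks with
spatial or community structure, to which the friendship data of
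Ref.~\cite{Lind1} are presumably closer.

\end{document}
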